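\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand\FF{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand{\nz}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\bf On counting by hand the rational points\\[1ex]
of Doryn's graph hypersurface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
\noindent We give a short proof, with no computer calculation, that
Doryn's graph with 14 edges is a counterexample to Kontsevich's
conjecture on the point counts of graph hypersurfaces. It uses only the
matrix-tree theorem, linear algebra and power sums over a finite field.
\end{abstract}

\section*{Introduction}

To a connected graph $G$, possibly with loops and multiple edges, one
attaches the graph polynomial and its dual,
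\[
 \Psi_G=\sum_T\prod_{e\notin T}A_e,\qquad
 \Phi_G=\sum_T\prod_{e\in T}B_e,
\]
with $T$ ranging over the spanning trees. By the two classical forms of the
matrix-tree theorem (see \cite{BEK}, \cite{Sta}), both are determinants of
symmetric matrices of linear forms. For $\Psi_G$ one takes the Gram matrix of
a basis of $H_1(G,\ZZ)$ with edge weights $A_e$, of size $h_1(G)$. For
$\Phi_G$ one takes the Laplacian with edge weights $B_e$ and deletes the row
and column of one vertex.

Let $F_G(q)$ be the number of zeros of $\Psi_G$ in affine space over $\FF_q$.
Kontsevich conjectured that $F_G$ is always a polynomial. Belkale and Brosnan
\cite{BB} disproved this without exhibiting a graph. Explicit counterexamples
with 14 edges were found independently by Doryn \cite{D1} and Schnetz
\cite{Sch}, both by computer. For his graph $XStrip$, Doryn counts the points
for all $q\leq 19$, which takes days, and shows that no polynomial of the
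required shape fits the values.

The closest earlier approach to ours is that of Schnetz \cite{Sch} and Brown
and Schnetz \cite{BS}, from whom we take the idea of looking only at the
$c_2$ invariant, the residue of $F_G(q)/q^2$ modulo $q$. They compute it by
denominator reduction. That method is justified by Dodgson identities, a
formula for 3-valent vertices and theorems of Chevalley--Warning type, and for
each graph it requires a chain of resultants and factorizations. The values
for the 14-edge counterexamples are known from machine computations
\cite{Sch}, \cite{BS2}.

Here we reprove the main theorem of \cite{D1} without any of this. One lemma
on symmetric matrices reduces the problem to a $3\times3$ determinant. In the
resulting sum only a monomial with all exponents equal to $(q-1)/2$ can
contribute, and this explains why the prime 2 is exceptional.

\section{Counterexample}

We label the vertices of $\Gamma=XStrip$ as in the drawing.
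\begin{center}
\begin{picture}(150,84)(0,-16)
\put(0,0){\line(1,0){150}}\put(0,50){\line(1,0){150}}
\multiput(0,0)(50,0){4}{\line(0,1){50}}
\multiput(0,0)(50,0){2}{\line(2,1){100}}
\multiput(0,50)(50,0){2}{\line(2,-1){100}}
\multiput(0,0)(50,0){4}{\circle*{4}}
\multiput(0,50)(50,0){4}{\circle*{4}}
\put(-3,56){$u$}\put(47,56){$1$}\put(97,56){$3$}\put(147,56){$v'$}
\put(-3,-14){$v$}\put(47,-14){$4$}\put(97,-14){$2$}\put(147,-14){$u'$}
\end{picture}
\end{center}
The edges fall into a square and two H-shaped trees:
\[
 \{13,\,14,\,23,\,24\},\quad
 H=\{uv,\,u1,\,u2,\,v3,\,v4\},\quad
 H'=\{u'v',\,u'1,\,u'2,\,v'3,\,v'4\}.
\]
Denote the weights $B_e$ on $H$, in this order, by $z_0,\ldots,z_4$, and put
\[
 U=z_0+z_1+z_2,\qquad V=z_0+z_3+z_4,\qquad \delta=UV-z_0^2 .
\]
Primed letters refer to $H'$. Deleting vertex 4 and ordering the others as
$u,v,u',v',1,2,3$, we have $\Phi_\Gamma=\det L$ with
\[
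 L=\begin{pmatrix}
 U&-z_0&0&0&-z_1&-z_2&0\\
 -z_0&V&0&0&0&0&-z_3\\
 0&0&U'&-z_0'&-z_1'&-z_2'&0\\
 0&0&-z_0'&V'&0&0&-z_3'\\
 -z_1&0&-z_1'&0&\ell_1&0&-B_{13}\\
 -z_2&0&-z_2'&0&0&\ell_2&-B_{23}\\
 0&-z_3&0&-z_3'&-B_{13}&-B_{23}&\ell_3
 \end{pmatrix},
\]
where $\ell_i$ is the sum of the weights at vertex $i$.

\begin{theorem}\label{main}
For $\Gamma=XStrip$, no polynomial agrees with $F_\Gamma$ at all prime powers.
More precisely, if $q$ is a power of the prime $p$, then $q^2$ divides
$F_\Gamma(q)$ and
\begin{equation}\label{cong}
 \frac{F_\Gamma(q)}{q^2}\equiv
 \begin{cases}-1\pmod p&\text{if $p$ is odd},\\
 \phantom{-}0\pmod p&\text{if $p=2$}.\end{cases}
\end{equation}
\end{theorem}

In four steps we reduce $F_\Gamma(q)$ modulo $q^3$ to a sum, which is evaluated
in Section 2. We write $\nz f$ for the number of points of affine space over
$\FF_q$ where $f$ does \emph{not} vanish, so that
$F_\Gamma(q)=q^{14}-\nz{\Psi_\Gamma}$. A statement in square brackets stands
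for 1 if it is true and for 0 otherwise. The empty determinant is 1.

\bigskip\noindent
\textbf{\emph{Step 1.}} The following lemma will dispose of all degenerate
cases.

\begin{lemma}\label{div}
Let $M(t)$ be a symmetric $n\times n$ matrix whose entries are affine-linear
functions of $t\in\FF_q^N$. If $N\geq 2n+1$ and $N\geq n+3$, then $q^3$ divides
$\nz{\det M}$.
\end{lemma}

\begin{proof}
If a finite-dimensional $\FF_q$-space $K$ has $n_1$ subspaces of dimension one
and $n_2$ of dimension two, then
\begin{equation}\label{moebius}
 [K=0]\equiv 1-n_1+qn_2\pmod{q^3}.
\end{equation}
Indeed, this is an equality for $\dim K\leq2$, while for $\dim K\geq3$ we have
$n_1\equiv1+q+q^2\pmod{q^3}$ and $n_2\equiv1+q\pmod{q^2}$. Take $K=\ker M(t)$
and sum over $t$. With $\nu(W)=\#\{t:M(t)W=0\}$ for a subspace
$W\subset\FF_q^n$, we get
\[
 \nz{\det M}\equiv q^N-\sum_{\dim W=1}\nu(W)+q\sum_{\dim W=2}\nu(W)\pmod{q^3}.
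\]
In a basis that begins with a basis of $W$, the condition $M(t)W=0$ says that
the first $\dim W$ columns of a symmetric matrix vanish. For $\dim W=1$ these
are $n$ affine-linear equations in $t$, so $q^{N-n}$ divides $\nu(W)$. For
$\dim W=2$ symmetry leaves only $2n-1$ equations, so $q^{N-2n+1}$ divides
$\nu(W)$. Hence every term is divisible by $q^3$.
\end{proof}

Formula (\ref{moebius}) is a truncation of the usual M\"obius inversion on the
lattice of subspaces. For graph polynomials, this kind of divisibility was
obtained by other means in \cite{Sch} and \cite{BS}. Kernel vectors are also
counted in \cite{BSY}.

\bigskip\noindent
\textbf{\emph{Step 2.}} We pass to the dual polynomial by showing that
\begin{equation}\label{dual}
 \nz{\Psi_\Gamma}\equiv\nz{\Phi_\Gamma}\pmod{q^3}.
\end{equation}
As in Stanley's comparison \cite{Sta}, the two counts are related through
minors of $\Gamma$. Count the points $(A_e:B_e)_e$ of $\PP^1(\FF_q)^{14}$ where
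\[
 \Theta=\sum_T\prod_{e\notin T}A_e\prod_{e\in T}B_e
\]
does not vanish, in two ways.

First sort the points by the set $S=\{e:B_e=0\}$, and let $k=|S|$. In the
coordinates $(1:0)$ on $S$ and $(A_e:1)$ off $S$, only the trees avoiding $S$
contribute. So $\Theta$ is zero if $\Gamma\setminus S$ is disconnected, and
equals $\Psi_{\Gamma\setminus S}$ otherwise. The latter is a symmetric
determinant of size $7-k$ in $14-k$ variables. Lemma \ref{div} applies
whenever $k\geq1$, so the count is $\nz{\Psi_\Gamma}$ modulo $q^3$.

Now sort by $S=\{e:A_e=0\}$ instead, with coordinates $(0:1)$ and $(1:B_e)$.
Only the trees containing $S$ contribute. So $\Theta$ is zero if $S$ contains
a cycle, and equals $\Phi_{\Gamma/S}$ otherwise. This is again a symmetric
determinant of size $7-k$ in $14-k$ variables. The same count is therefore
$\nz{\Phi_\Gamma}$ modulo $q^3$, which proves (\ref{dual}).

\bigskip\noindent
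\textbf{\emph{Step 3.}} We claim that the points with $\delta\delta'=0$
contribute a multiple of $q^3$ to $\nz{\Phi_\Gamma}$. By inclusion-exclusion it
suffices to treat the three loci $\delta=0$, $\delta'=0$ and
$\delta=\delta'=0$. So fix the weights on $r\in\{1,2\}$ of the trees $H,H'$ in
such a way that their $2\times2$ diagonal blocks in $L$ are singular, and let
the other $N=14-5r$ weights vary freely.

View $L$ as a bilinear form on $\FF_q^7$, with kernel $K$. Let $I$ be spanned
by the $2r$ basis vectors belonging to the fixed blocks. The corresponding rows
of $L$ are constant. If they are dependent, $\det L$ is always zero and there
is nothing to prove. Otherwise $I\cap K=0$, and $I^\perp$ is a fixed subspace
of dimension $7-2r$. The subspace $R=I\cap I^\perp$ is fixed too, and
$\dim R\geq r$ because the blocks are singular. Since $I^{\perp\perp}=I+K$ and
$K\subset I^\perp$, the kernel of the form restricted to $I^\perp$ is
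\[
 I^\perp\cap(I+K)=R\oplus K .
\]
Thus $\det L\neq0$ if and only if the induced form on $I^\perp/R$ is
nondegenerate. Its matrix in a fixed basis is affine-linear in the free weights
and has size $n\leq7-3r$. We have either $N=9$, $n\leq4$ or $N=4$, $n\leq1$,
and Lemma \ref{div} proves the claim.

\bigskip\noindent
\textbf{\emph{Step 4.}} Let $D=\{z\in\FF_q^5:\delta\neq0\}$ and fix
$z,z'\in D$. We eliminate $u,v,u',v'$ as one does in electrical networks, by
taking the Schur complement of their block in the full Laplacian. The result is
symmetric and still annihilates the constant vector, so it is the Laplacian of
the complete graph on $1,2,3,4$ for some weights $w_{ij}$. Inverting the two
$2\times2$ blocks gives
\[
 \xi:=w_{12}=x+x',\qquad \eta:=w_{34}=y+y',\qquad\text{where}\quad
 x=\frac{z_1z_2V}{\delta},\quad y=\frac{z_3z_4U}{\delta}.
\]
Each of the other four $w_{ij}$ is $B_{ij}$ plus a function of $z,z'$. Hence
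$\Phi_\Gamma=\delta\delta'\det M$, where
\[
 M=\begin{pmatrix}a&-\xi&-c\\-\xi&b&-d\\-c&-d&s\end{pmatrix},\qquad
 s=\eta+c+d,
\]
and $c=w_{13}$, $d=w_{23}$, $a=\xi+c+w_{14}$, $b=\xi+d+w_{24}$ are affine
coordinates on the space of weights of the square.

\begin{lemma}\label{square}
For fixed $\xi,\eta$, the number of $(a,b,c,d)\in\FF_q^4$ with $\det M\neq0$ is
\[
 q(q-1)(q^2-2)+q^2\bigl([\xi(\xi-\eta)\neq0]+[\eta\neq0]\bigr).
\]
\end{lemma}

\begin{proof}
We count the zeros of $\det M=abs-ad^2-bc^2-\xi^2s-2\xi cd$, using that an
equation $t_1t_2=\lambda$ has $q-1+q[\lambda=0]$ solutions.

There are $q$ pairs $(c,d)$ with $s=0$. Each gives $q$ zeros $(a,b)$, except
that $c=d=0$, which occurs exactly when $\eta=0$, gives $q^2$.

For the other $q^2-q$ pairs we use
\[
 s\det M=(as-c^2)(bs-d^2)-h^2,\qquad
 h=\xi s+cd=(c+\xi)(d+\xi)-\xi(\xi-\eta).
\]
Each of them therefore gives $q-1+q[h=0]$ zeros. The equation $h=0$ has
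$q-1+q[\xi(\xi-\eta)=0]$ solutions $(c,d)$. Those with $s=0$ are given by
$cd=0$, $c+d=-\eta$, and there are $2-[\eta=0]$ of them. The total number of
zeros is thus
\begin{multline*}
 q^2+(q^2-q)[\eta=0]+(q^2-q)(q-1)
 +q\bigl(q-3+q[\xi(\xi-\eta)=0]+[\eta=0]\bigr)\\
 =q^3-2q+q^2\bigl([\xi(\xi-\eta)=0]+[\eta=0]\bigr).
\end{multline*}
Subtracting from $q^4$ gives the lemma.
\end{proof}

Take $(z_0,U,V,z_1,z_3)$ as coordinates on $\FF_q^5$. The condition
$\delta\neq0$ leaves $z_1$ and $z_3$ free, so $q^2$ divides $|D|$. When we sum
Lemma \ref{square} over $D\times D$, the first term therefore disappears modulo
$q^3$. Together with Steps 2 and 3 this gives
\begin{equation}\label{reduced}
 F_\Gamma(q)\equiv-q^2C\pmod{q^3},\qquad
 C=\sum_{z,z'\in D}\bigl([\xi(\xi-\eta)\neq0]+[\eta\neq0]\bigr).
\end{equation}

\section{Results}

We now compute $C$ modulo $p$, that is, its image in $\FF_q$, by the power sum
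argument familiar from the proof of the Chevalley--Warning theorem. Put
$m=q-1$. In $\FF_q$ we have $[t\neq0]=t^m$, and $\sum_{t\in\FF_q}t^k$ is $0$
for $0\leq k<m$ and $-1$ for $k=m$ (with $0^0=1$). So the image of $C$ is the
sum over $D\times D$ of
\[
 P=\xi^m(\xi-\eta)^m+\eta^m,
\]
which we expand as a polynomial of degree $2m$ in $x,y,x',y'$. A monomial
$x^iy^j(x')^k(y')^l$ sums to $\sigma_{ij}\sigma_{kl}$, where
\begin{multline}\label{sigma}
 \sigma_{ij}=\sum_{z\in D}x^iy^j
 =\sum_{\substack{z_0,U,V\\ \delta\neq0}}\frac{V^iU^j}{\delta^{i+j}}
 \Bigl(\sum_{z_1}z_1^i(U-z_0-z_1)^i\Bigr)\\
 \times\Bigl(\sum_{z_3}z_3^j(V-z_0-z_3)^j\Bigr).
\end{multline}
The sum over $z_1$ vanishes if $2i<m$, and the sum over $z_3$ vanishes if
$2j<m$. So a monomial of $P$ can contribute only if all four exponents are at
least $m/2$. Their sum is at most $2m$, hence
\[
 i=j=k=l=\frac{q-1}{2}.
\]
For even $q$ there is no such monomial, and $C\equiv0\pmod 2$.

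Let $q$ be odd. The monomial $(xyx'y')^{m/2}$ arises only from the term
$\xi^m\eta^m$ of $P$, so its coefficient is $\binom{m}{m/2}^2$. This is 1 in
$\FF_q$, because $(1+t)^m=(1+t^q)/(1+t)$ has coefficients $\pm1$. For
$i=j=m/2$ both inner sums in (\ref{sigma}) equal $-(-1)^{m/2}$, and
$\delta^m=1$. Let $\chi$ be the quadratic character, so that $\chi(t)=t^{m/2}$
in $\FF_q$. Given $U$ and $V$, there are $q-1-\chi(UV)$ values of $z_0$ with
$z_0^2\neq UV$. Therefore
\[
 \sigma_{m/2,m/2}=\sum_{U,V}\chi(UV)\bigl(-1-\chi(UV)\bigr)=-(q-1)^2=-1,
\]
and $C\equiv1\pmod p$. By (\ref{reduced}), this proves (\ref{cong}).

Finally, suppose that $F_\Gamma$ is a polynomial. Its coefficients are rational
by interpolation, so $gF_\Gamma(q)=\sum a_iq^i$ with integers $a_i$ and
$g\geq1$. Since $q^2$ divides $F_\Gamma(q)$ for all $q$, we have $a_0=a_1=0$,
and then $gF_\Gamma(q)/q^2\equiv a_2\pmod q$. By (\ref{cong}) every odd prime
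divides $a_2+g$, so $a_2=-g$. Thus
\[
 q\ \text{ divides }\ g\bigl(F_\Gamma(q)/q^2+1\bigr)
\]
for all $q$. For $q=2^k$ the second factor is odd by (\ref{cong}), so every
power of 2 divides $g$. This contradiction completes the proof of Theorem
\ref{main}.\hfill$\square$

\bigskip
The congruence (\ref{cong}) agrees with the machine computations: the
polynomials fitted in \cite{D1} to the odd and to the even values of $q$ have
$q^2$-coefficients $-1$ and $0$. We do not determine the higher coefficients,
which the theorem does not need.

Step 2 applies unchanged to any connected graph with $2h$ edges and
$h_1=h\geq3$. The resulting equality of the $c_2$ invariants of $\Psi_G$ and
$\Phi_G$ was conjectured for $\phi^4$ graphs in \cite{Sch}, and was proved by a
longer argument in \cite{D2} for the graphs called duality admissible there.

\end{document}
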